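# Twist Expansion of the Forward Drell–Yan Process to All Orders, and the Term It Misses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give all twists of the four forward Drell–Yan structure functions in closed form in the leading-order color dipole model. In the Golec-Biernat–Wüsthoff model the twist-$2n$ term grows like $n!\,(Q_0/\kappa)^{2n}$, and we determine the scale $\kappa>q_T$ and the prefactor. Neither truncation at the smallest term nor Borel summation reproduces the structure functions. Both miss an explicit contribution of order $e^{-q_T^2/Q_0^2}$, exponentially larger than the smallest twist. For the Lam–Tung combination at large mass, the mechanism is displayed in elementary functions.

## 1. Introduction

Forward Drell–Yan (DY) pairs at the LHC probe gluons down to $x\sim10^{-6}$. There the saturation scale $Q_0$ can be comparable to the pair mass $M$ and transverse momentum $q_T$, so power corrections matter. The lepton angular distribution defines four helicity structure functions [1]:

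$$
\frac{d\sigma}{dx_F\,dM^2d\Omega\,d^2q_T}=\frac{\alpha_{\rm em}^2}{2(2\pi)^4M^4}\Big[W_L\sin^2\theta+W_T(1+\cos^2\theta)+W_{TT}\sin^2\theta\cos2\phi+W_{LT}\sin2\theta\cos\phi\Big].
$$

We use the $t$-channel helicity frame and the conventions of Ref. [2]. Twist $2n$ means the term proportional to $Q_0^{2n}$.

Motyka, Sadzikowski and Stebel [2,3] derived a Mellin representation of the $W_i$. They evaluated twists 2 and 4 in the Golec-Biernat–Wüsthoff (GBW) model [4], and found that the Lam–Tung combination $W_\Delta\equiv W_L-2W_{TT}$ starts at twist 4. Ref. [5] added the BFKL model and numerical comparisons with the unexpanded result. The integrated cross section was expanded in Ref. [6], and Lam–Tung breaking at small $x$ was also studied in Refs. [7,8].

For deep inelastic scattering the twist expansion is known to be asymptotic [9]. For the DY structure functions, to our knowledge, neither its large-order behavior nor its error has been determined. Ref. [3] identifies $W_i$ with the sum of its twist residues.

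We obtain three results:

1. Every twist is a combination of Legendre polynomials, with a bound on the remainder. This makes explicit the residues contained in the representation of Ref. [2].
2. The series diverges, and we find its exact large-order behavior.
3. The series misses a calculable term that is exponentially larger than its smallest term. This is the main result.

Exponentially small terms missed by an operator product expansion are familiar as duality violations [10]. Here such a term is derived from the dipole formula itself.

## 2. Inclusive cross section for forward Drell–Yan

Write $q=q_T>0$ and $M_T^2=M^2+q^2$. Represent the dipole cross section by an isotropic, normalized distribution $F\ge0$:

$$
\hat\sigma(r)=\sigma_0\int d^2k\,F(k)\,(1-\cos\vec k\cdot\vec r),\qquad \langle g\rangle\equiv\int d^2k\,F(k)\,g(k).
$$

In the GBW model, $F=e^{-k^2/Q_0^2}/\pi Q_0^2$ and $\langle k^{2n}\rangle=n!\,Q_0^{2n}$. As in Ref. [2], $F$ is taken at the threshold value of the gluon $x$. It therefore does not depend on the fraction $z$ of the quark momentum carried by the photon.

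Put $\vec q$ along the $x$ axis and define

$$
\eta^2=(1-z)M^2,\qquad D=q^2+\eta^2,\qquad D'=(\vec q-z\vec k)^2+\eta^2,
$$

$$
S=\frac1D-\frac1{D'},\qquad \vec V=\frac{\vec q}{D}-\frac{\vec q-z\vec k}{D'}.
$$

The known photon emission amplitudes (Eqs. (3.12)–(3.13) of Ref. [2]; see also Ref. [8]) give

$$
W_i=\sigma_0\langle B_i\rangle,\qquad B_i(k)=\int_{x_F}^1\frac{dz}{z^2}\,\wp(x_F/z)\,K_i(z,k),\tag{1}
$$

where $\wp$ is the projectile quark distribution and

$$
K_L=2\eta^4\,\overline{S^2},\qquad K_T=\tfrac12M^2[1+(1-z)^2]\,\overline{\vec V^2},
$$

$$
K_{TT}=\eta^2\,\overline{V_y^2-V_x^2},\qquad K_{LT}=-(2-z)M\eta^2\,\overline{SV_x}.
$$

The bar averages over the direction of $\vec k$. We work with $i=L,T,LT,\Delta$, since $W_{TT}=(W_L-W_\Delta)/2$.

Introduce

$$
c=\frac{q^2-\eta^2}{D},\qquad t=\frac{z^2k^2}{D},\qquad \rho=\sqrt{1-2ct+t^2}.
$$

The elementary angular integrals are

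$$
\overline{D/D'}=\frac1\rho,\qquad \overline{D^2/D'^2}=\frac{1+t}{\rho^3},\qquad D\,\overline{V_y^2}=\frac{(1+t)/\rho-1}{2(1+c)}.
$$

Combine them with the identities $\vec V^2+\eta^2S^2=t/D'$ and $2qV_x=cDS+tD/D'$. With $A=1-2/\rho+(1+t)/\rho^3$, we obtain

$$
\begin{aligned}
K_L&=\tfrac12(1-c)^2A,\\
K_T&=\frac{M^2[1+(1-z)^2]}{2D}\Big[\frac t\rho-\frac{1-c}{2}A\Big],\\
K_{LT}&=-\frac{(2-z)M\eta^2}{2qD}\Big[(c-t)A+t-\frac t\rho\Big],\\
K_\Delta&=\frac{\eta^2}{q^2}\Big[1-\frac{1-ct}{\rho}\Big].
\end{aligned}\tag{2}
$$

Below, $q$, $M$ and $x_F$ are fixed and $\wp$ is bounded on $[x_F,1]$. The symbol $C$ denotes constants independent of $z$, $k$, $F$ and the order of the expansion. The inequalities $\eta^2|S|\le1$, $\eta|\vec V|\le1$, $\vec V^2\le t/D'$ and $\rho^2\ge4t\eta^2/D$ imply

$$
|K_i|\le C\,\frac{1+t}{\sqrt{1-z}},\qquad |B_i(k)|\le C(1+k^2).\tag{3}
$$

## 3. Twist expansion

### 3.1 All twists

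**Result 1.** The twist-$2n$ term is

$$
W_i^{(2n)}=\sigma_0\,b_{i,n}\langle k^{2n}\rangle,\qquad b_{i,n}=\int_{x_F}^1dz\,\wp(x_F/z)\,\frac{z^{2n-2}}{D^n}\,K_{i,n}.\tag{4}
$$

With Legendre polynomials $P_n=P_n(c)$ and $a_n=(1+c)P_n'+(n-1)P_n$,

$$
\begin{aligned}
K_{L,n}&=\tfrac12(1-c)^2a_n,\\
K_{T,n}&=\frac{M^2[1+(1-z)^2]}{2D}\Big[P_{n-1}-\frac{1-c}{2}a_n\Big],\\
K_{LT,n}&=\frac{(2-z)Mq\eta^2}{D^2}\Big[\frac{n-1}{n}(1-c)P_n'-nP_n\Big],\\
K_{\Delta,n}&=\frac{(1-c)^2}{n}P'_{n-1}.
\end{aligned}\tag{5}
$$

Whenever $\langle k^{2N}\rangle$ is finite, the remainder $E_{i,N}=W_i-\sum_{n<N}W_i^{(2n)}$ obeys

$$
|E_{i,N}|\le C\sigma_0N^3\,\frac{\langle k^{2N}\rangle}{q^{2N}}\int_{x_F}^1dz\,\frac{z^{2N}|\wp(x_F/z)|}{\sqrt{1-z}}.\tag{6}
$$

*Derivation.* For $t<1$, insert $\rho^{-1}=\sum P_nt^n$ and $\rho^{-3}=\sum P'_{n+1}t^n$ into (2). Use the recurrences

$$
P'_{n+1}=cP_n'+(n+1)P_n,\qquad cP_n'-P'_{n-1}=nP_n,
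$$

$$
(1-c^2)P_n'=n(P_{n-1}-cP_n)=(n+1)(cP_n-P_{n+1}).
$$

The first gives $A=\sum_{n\ge1}a_nt^n$. The bracket in $K_{LT}$ has coefficients

$$
ca_n-a_{n-1}-P_{n-1}=(1+c)\Big[nP_n-\frac{n-1}{n}(1-c)P_n'\Big],
$$

and the bracket in $K_\Delta$ has coefficients $cP_{n-1}-P_n$. Hence $K_i=\sum_{n\ge1}K_{i,n}t^n$.

On $[-1,1]$ we have $|P_n|\le1$ and $|P_n'|\le n(n+1)/2$, so $|K_{i,n}|\le Cn^2$. For $t\le N/(N+1)$, the tail $n\ge N$ is at most $CN^3t^N$. For larger $t$, we have $t^n\le e\,t^N$ for all $n\le N$. By (3), both $K_i$ and its truncated series are then at most $CN^3t^N/\sqrt{1-z}$. Since $t\le z^2k^2/q^2$, Eq. (6) follows. ∎

As a check, $W_L^{(2)}$, $W_L^{(4)}$ and $W_{LT}^{(2)}$ from (4) agree with the residues obtained from Eqs. (3.32) and (3.35) of Ref. [2].

### 3.2 Large twists

We now make the following assumption.

**(A)** $x_F\le1/2$, and $\wp(x)$ is analytic for $|x|<1$, $\mathrm{Re}\,x>0$, and continuous up to the arc $|x|=1$.

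The usual forms $x^a(1-x)^b\times(\text{polynomial in }\sqrt x)$ with $b\ge0$ have this analyticity. Define

$$
(\kappa,z_\kappa)=
\begin{cases}
\left(\dfrac{2qM^2}{M_T^2},\ \dfrac{M_T^2}{M^2}\right),& q\le M/\sqrt3,\\[3mm]
\left(\dfrac{M_T+q}{2},\ \dfrac{2M_T}{M_T+q}\right),& q\ge M/\sqrt3.
\end{cases}\tag{7}
$$

In both cases $\kappa>q$ and $z_\kappa>1$.

**Result 2.** Under (A), $b_{i,n}=O(\mu^{-2n})$ for every $\mu<\kappa$. If $q\ne M/\sqrt3$ and $\wp(x_F/z_\kappa)\neq0$, then

$$
b_{i,n}=\frac{\wp(x_F/z_\kappa)}{z_\kappa^2\,\kappa^{2n}}\;r_{i,n}\,(1+\epsilon_{i,n}),\tag{8}
$$

with the following prefactors.

| $i$ | $r_{i,n}/g_n$ for $q<M/\sqrt3$ | $r_{i,n}/r$ for $q>M/\sqrt3$ |
|---|---|---|
| $L$ | $-4q^2/M^2$ | $1$ |
| $T$ | $(1+q^4/M^4)(1+1/n)$ | $1/2+q^2/M^2$ |
| $LT$ | $(q/M)(1-q^2/M^2)/n$ | $-q/M$ |
| $\Delta$ | $-(4q^2/M^2)(2+1/n)$ | $M_T^2/[nq(2q-M_T)]$ |

Here

$$
g_n=\frac{4^n\,n!^2}{(2n+1)!}\simeq\frac12\sqrt{\frac\pi n},\qquad r=-\frac{2(M_T-q)^4}{M^2q^{1/2}M_T^{3/2}}.
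$$

The error $\epsilon_{i,n}$ is exponentially small in $n$ for $q<M/\sqrt3$, and is $O(1/n)$ for $q>M/\sqrt3$.

*Derivation.* We use the classical device of replacing $P_n$ by the Legendre function of the second kind $\mathcal Q_n$ [11]. It satisfies $\mathcal Q_n(c-i0)-\mathcal Q_n(c+i0)=i\pi P_n(c)$. Let $\hat K_{i,n}$ denote (5) with this replacement. Then

$$
b_{i,n}=\frac1{\pi i}\int dz\,\wp(x_F/z)\,\frac{z^{2n-2}}{D^n}\,\hat K_{i,n},\tag{9}
$$

where the contour runs from $x_F-i0$, counterclockwise around $z=1$, to $x_F+i0$. The singularity at $z=1$ is at most logarithmic, because every derivative in (5) carries a factor $1-c$.

Set $\nu=M\sqrt{z-1}$ with $\mathrm{Re}\,\nu\ge0$, and $\zeta=(q+\nu)/(q-\nu)$. Then $D=q^2-\nu^2$ and $c=(\zeta+\zeta^{-1})/2$. Euler's integral for $\mathcal Q_n$ reads

$$
\mathcal Q_n=\zeta^{-n-1}\int_0^1\frac{u^n\,du}{\sqrt{(1-u)(1-u\zeta^{-2})}}.
$$

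Uniformly for $\nu$ away from $0$ and $\infty$, it gives, with relative error $O(1/n)$,

$$
\mathcal Q_n\simeq\sqrt{\frac\pi n}\,\frac{q-\nu}{2\sqrt{q\nu}}\,\zeta^{-n},\qquad \mathcal Q_n'\simeq-\frac{nD}{2q\nu}\,\mathcal Q_n.\tag{10}
$$

The exponential dependence of the integrand on $n$ is therefore $\chi(\nu)^{-2n}$, where

$$
\chi(\nu)=\frac{q+\nu}{1+\nu^2/M^2}.
$$

For real $\nu$, $\chi$ rises from $\chi(0)=q$ to its maximum $\chi_*=(M_T+q)/2$ at $\nu_*=M_T-q$.

*The contour.* On the circle $q+\nu=M_Te^{i\psi}$, $|\psi|<\arccos(q/M_T)$, one finds

$$
z=\frac{2M_T(M_T\cos\psi-q)}{M^2}\,e^{i\psi},\qquad \chi=\frac{M^2}{2(M_T\cos\psi-q)}\ge\chi_*,
$$

with equality only at $\psi=0$. Deform the contour to the part of this curve with $|z|\ge x_F$, joined to the endpoints by arcs of $|z|=x_F$. This stays in the domain allowed by (A). On the arcs,

$$
|\chi|^2\ge\frac{q^2+M^2(1-x_F)}{x_F^2}\ge2M_T^2>\chi_*^2,
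$$

so their contribution is exponentially suppressed. The only singularity that can be crossed is $D=0$, that is, $\nu=q$. It is crossed precisely when $q<\nu_*$, or $q<M/\sqrt3$.

*The case $q<M/\sqrt3$.* As $D\to0$, we have $c\simeq2q^2/D$ and $\mathcal Q_n\simeq2^{-n}g_nc^{-n-1}$. Hence $\hat a_n\simeq-2\mathcal Q_n$, and $g_{n-1}=g_n(2n+1)/2n$. Substitution in (5) shows that $D^{-n}\hat K_{i,n}$ has a simple pole at $z=M_T^2/M^2$. It contributes $-2$ times its residue to (9), which gives the first column of prefactors. The remaining integral is $O(\sqrt n\,\chi_*^{-2n})$, and $\chi_*>\chi(q)=\kappa$.

*The case $q>M/\sqrt3$.* Now the saddle $\nu_*$ dominates. There $(\ln\chi)''=-1/(\nu_*M_T)$, and (10) gives

$$
\hat K_{L,n}\simeq-\frac{\sqrt{\pi n}\,\nu^{5/2}\zeta^{-n}}{\sqrt q\,(q+\nu)^2}.
$$

The Gaussian integral, with $dz=2\nu\,d\nu/M^2$, yields $r$. For $i=T,LT,\Delta$, the ratios $\hat K_{i,n}/\hat K_{L,n}$ are asymptotic to

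$$
\frac{M^4+\nu^4}{4M^2\nu^2},\qquad-\frac{M^2-\nu^2}{2M\nu},\qquad\frac{(q+\nu)^2}{nq(q-\nu)}.
$$

Using $M^2-\nu_*^2=2q\nu_*$ gives the second column.

At $q=M/\sqrt3$, an arbitrarily small indentation to the left of the pole gives the stated upper bound. ∎

In the GBW model, $W_i^{(2n)}$ thus behaves as $n!\,(Q_0/\kappa)^{2n}$ times a power of $n$. Under the conditions of (8), the series diverges for every $Q_0>0$. Its smallest term lies near $n=\kappa^2/Q_0^2$ and is of order $e^{-\kappa^2/Q_0^2}$, up to powers. One would normally take this as the attainable accuracy, but that estimate fails here.

### 3.3 The missing term

By Result 2, the series $\tilde B_i(k)=\sum_{n\geq1}b_{i,n}k^{2n}$ converges for $|k|<\kappa$. Let $\nu(k)$ be the inverse of $\chi$ with $\nu(q)=0$, and put $z_1=1+\nu(k)^2/M^2$. Let $K_i^{\rm odd}$ collect the terms of (2) that contain $\rho^{-1}$ or $\rho^{-3}$.

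**Result 3.** Assume (A) and fix $\mu$ with $q<\mu<\kappa$.

**(a)** For $k<q$, $B_i=\tilde B_i$. For $q<k<\kappa$,

$$
B_i(k)-\tilde B_i(k)=-2\;\mathrm{f.p.}\!\int_1^{z_1}\frac{dz}{z^2}\,\wp(x_F/z)\,K_i^{\rm odd}(z,k),\tag{11}
$$

where f.p. denotes the Hadamard finite part at $z_1$.

**(b)** For every $N\ge1$ and every $F$ with finite $\langle k^{2N}\rangle$,

$$
\Big|W_i-\sum_{n<N}W_i^{(2n)}-H_i\Big|\le C\sigma_0\frac{\langle k^{2N}\rangle}{\mu^{2N}},\qquad H_i=\sigma_0\!\!\int\limits_{q<k<\mu}\!\!d^2k\,F\,(B_i-\tilde B_i).\tag{12}
$$

**(c)** In the GBW model with $\wp(x_F)\ne0$, as $Q_0\to0$,

$$
\begin{pmatrix}H_T\\H_{LT}\\H_L\\H_\Delta\end{pmatrix}
=\sigma_0\,\wp(x_F)\,e^{-q^2/Q_0^2}
\begin{pmatrix}
-(1-q^2/M^2)\,Q_0^4/q^4+O(Q_0^6)\\
-Q_0^4/(Mq^3)+O(Q_0^6)\\
4Q_0^6/(M^2q^4)+O(Q_0^8)\\
4Q_0^8/(M^2q^6)+O(Q_0^{10})
\end{pmatrix}.\tag{13}
$$

*Derivation of (a).* For $k<q$ we have $t\le k^2/q^2<1$, so the expansion of $K_i$ can be integrated term by term. Next, $R=D\rho$ factorizes:

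$$
R^2=[\eta^2+(q+zk)^2]\,[\eta^2+(q-zk)^2].
$$

On the integration range it vanishes only at $z=1$, $k=q$. Hence $B_i$ is also analytic for real $k>q$.

For $k$ near $q$, the second factor has a simple zero at $z_1$, which is analytic in $k$. On a small fixed interval $1-\varepsilon\le z\le1$, the odd part of the integrand in (1) has a convergent expansion

$$
\sum_{m\ge0}G_m(k)\,(z_1-z)^{m-3/2},
$$

with analytic $G_m$. Integrate it term by term. The lower limit, the region $z<1-\varepsilon$ and the even part together give a function $U(k)$ that is analytic at $k=q$. Including the upper limit, where $z_1-1=\nu^2/M^2$, we get

$$
B_i=U(k)-J(k,|\nu|),\qquad J(k,\nu)=\sum_{m\ge0}\frac{G_m(k)}{m-\frac12}\Big(\frac\nu M\Big)^{2m-1}.
$$

The function $J$ is odd in its second argument. For $k<q$ we have $\nu<0$, so $\tilde B_i=U+J(k,\nu)$. This identity continues analytically to $k>q$, where instead $B_i=U-J(k,\nu)$. The difference is $-2J$, which is (11) near $k=q$.

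For all $q<k<\kappa$ we have $0<\nu<\min(q,\nu_*)$. Thus $D>0$ on $[1,z_1]$, and $z_1$ is the only zero of $R^2$ there and is simple. Both sides of (11) are analytic on $q<k<\kappa$, so they agree throughout.

*Derivation of (b).* Choose $\mu<\mu'<\kappa$, so that $|b_{i,n}|\le C\mu'^{-2n}$. For $k\le\mu$, the tail $n\ge N$ of $\tilde B_i$ is at most

$$
C\,(k/\mu)^{2N}\sum_n(\mu/\mu')^{2n}.
$$

For $k>\mu$, the same expression bounds the partial sum $n<N$. By (3), also $|B_i|\le C(k/\mu)^{2N}$ there. Averaging with $F$ and using (a) gives (12).

*Derivation of (c).* Put $\delta=k-q$, $y=\eta^2$ and $s^2=y+\nu^2$. In (11), $y$ runs from $-\nu^2$ to $0$ with measure $dy/M^2$. Up to relative corrections $O(\delta^2)$,

$$
R^2=(q+k)^2\beta s^2,\qquad \beta\nu^2=\delta^2,\qquad \beta=1-2q\delta/M^2.
$$

The required finite-part integrals are beta functions:

$$
\mathrm{f.p.}\int_{-\nu^2}^0dy\,\Big\{\frac1s,\ \frac ys,\ \frac y{s^3},\ \frac{y^2}{s^3}\Big\}=\Big\{2\nu,\ -\frac43\nu^3,\ 4\nu,\ -\frac{16}3\nu^3\Big\}.
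$$

To leading order in $\delta$, Eq. (2) gives

$$
K_L^{\rm odd}\simeq\frac{y^2}{2qs^3},\qquad K_{LT}^{\rm odd}\simeq\frac{My\delta}{4qs^3},\qquad K_\Delta^{\rm odd}\simeq\frac{y\delta}{q^2s}.
$$

For $T$ the leading order cancels after integration, so we keep one more. With relative error $O(\delta^2)$ in each term,

$$
K_T^{\rm odd}\simeq\frac{M^2}{2}\left[\frac{k^2}{q^2(q+k)\beta^{1/2}s}-\frac{(q^2+k^2)\,y}{(q+k)^3\beta^{3/2}s^3}\right].
$$

For $i=T,LT,L,\Delta$ in turn, and up to one more power of $\delta$, we find

$$
\frac{B_i-\tilde B_i}{\wp(x_F)}\simeq-2\delta^2\Big(\frac1{q^2}-\frac1{M^2}\Big),\quad-\frac{2\delta^2}{qM},\quad\frac{16\delta^3}{3qM^2},\quad\frac{8\delta^4}{3q^2M^2}.\tag{14}
$$

The Gaussian integral over $q<k<\mu$ turns $\delta^m$ into $m!\,(Q_0^2/2q)^m\,e^{-q^2/Q_0^2}[1+O(Q_0^2)]$. This gives (13). ∎

We draw three consequences for the GBW model.

**The partial sums settle on the wrong value.** Put $\tau=NQ_0^2$. By Stirling's formula, the bound in (12) is at most

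$$
C\sigma_0\sqrt N\,e^{-f(\tau)/Q_0^2},\qquad f(\tau)=\tau\,[1+\ln(\mu^2/\tau)].
$$

The function $f$ is concave. For $\mu$ close enough to $\kappa$, it exceeds $q^2$ at both $\tau=q^2$ and $\tau=\kappa^2$. Therefore all partial sums with $q^2\le NQ_0^2\le\kappa^2$ equal $W_i-H_i$, up to terms exponentially smaller than $e^{-q^2/Q_0^2}$. For $q\ll M$ we have $\kappa\simeq2q$, so the smallest term suggests an error $e^{-4q^2/Q_0^2}$, while the actual error is $e^{-q^2/Q_0^2}$.

**Borel summation does not commute with the $z$ integration.** The Borel transform of the twist series is $\tilde B_i$, as a function of $k^2$. Any Borel prescription integrates $\tilde B_i$ over $0\le k^2\le\mu^2$ and adds a part of order $e^{-\mu^2/Q_0^2}$. It therefore also misses $H_i$.

At fixed $z<1$, the Borel transform is instead $K_i$. Its singularities $t=c\pm i\sqrt{1-c^2}$ lie off the real axis, and the Borel sum is exact. The discrepancy arises at $z\to1$, $k\to q$, where they pinch the axis. In this configuration the scattered quark passes nearly all its momentum to the photon.

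**Analyticity of $\wp$ is not essential.** Suppose that $x_F\le1/2$ and that $\wp$ is only bounded and eight times continuously differentiable near $x_F$. Take $N=\lceil q^2/Q_0^2\rceil$, and split $\wp$ into its Taylor polynomial of degree 7 at $x_F$ and a remainder $O((1-z)^8)$.

The polynomial satisfies (A). By (6), the remainder contributes $O(N^{-5}e^{-N})=O(Q_0^{10}e^{-q^2/Q_0^2})$ to $E_{i,N}$. Hence the truncation error is still given by the right-hand side of (13).

## 4. Lam–Tung relation

In the GBW model, Eqs. (4) and (5) give the breaking of the Lam–Tung relation at every twist:

$$
W_L^{(2n)}-2W_{TT}^{(2n)}=4\sigma_0\,(n-1)!\,Q_0^{2n}\int_{x_F}^1dz\,\wp(x_F/z)\,\frac{z^{2n-2}\eta^4}{D^{n+2}}\,P'_{n-1}(c).\tag{15}
$$

It vanishes at twist 2 because $P_0'=0$. The case $n=2$ is the breaking found in Refs. [2,3].

The limit $M\to\infty$ at fixed $q$ and $k$ provides an independent check of Results 2 and 3. By dominated convergence, $M^2B_\Delta/\wp(x_F)$ tends to $I(k)=\int_0^\infty dy\,K_\Delta$, evaluated with $D=q^2+y$ and $t=k^2/D$.

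Put $w=D+k^2$, so that $R^2=w^2-4q^2k^2$, and let $\omega=\sqrt{4q^2-k^2}$ for $k<2q$. An antiderivative of $q^2K_\Delta$ is

$$
\frac{y^2}{2}-\frac{wR}{2}+(k^2+q^2)R-\frac{4q^4k}{\omega}\arctan\frac{D+R}{k\omega}.
$$

At the lower limit $R=|k^2-q^2|$, so the integral has two branches:

$$
I(k)=
\begin{cases}
2k^2+\dfrac{k^4}{q^2}-\dfrac{8q^2k}{\omega}\arcsin\dfrac{k}{2q},&k\le q,\\[3mm]
2k^2+q^2-\dfrac{4q^2k}{\omega}\arccos\dfrac{k}{2q},&q\le k<2q.
\end{cases}\tag{16}
$$

The twist series sees only the first branch. That branch is analytic up to $k=2q=\kappa$, and its Taylor coefficients for $n\ge3$ equal the pole term in (8). The second branch exceeds the continuation of the first by $8\delta^4/3q^2+O(\delta^5)$, in agreement with (14).

With $\lambda=Q_0^2/q^2$, and $N$ in the range $1\le N\lambda\le4$, the result for $\lambda\to0$ is

$$
\lim_{M\to\infty}\frac{M^2\,(W_L-2W_{TT})}{\sigma_0\,\wp(x_F)\,q^2}=\frac43\lambda^2-4\sum_{n=3}^{N-1}\frac{(n-1)!\,n!^2}{(2n)!}\lambda^n+4\lambda^4e^{-1/\lambda}\,[1+O(\lambda)].\tag{17}
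$$

In this limit all twists beyond the fourth reduce the breaking, while the term they miss increases it.

## 5. Conclusions and outlook

We have extended the twist expansion of the forward DY structure functions from twist 4 to all twists, with remainder bounds and exact large-order behavior. In the GBW model the growth of the series is set by the scale $\kappa$ of Eq. (7), but the error of its sum is set by the smaller scale $q_T$. The size of successive twists is therefore not a reliable error estimate. Adding the term (12) improves the accuracy to $e^{-\mu^2/Q_0^2}$, up to powers, for any $\mu<\kappa$.

These results concern the leading-order dipole formula with massless quarks and a $z$-independent gluon distribution. Eq. (13) is asymptotic in small $Q_0$; for $q_T\sim Q_0$ one should use (1) and (2) directly. With the $z$-dependent gluon $x$ of Ref. [5], the coefficients (5) are unchanged, but the endpoint analysis would have to be repeated. We have not treated that case or Sudakov resummation.
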